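\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\LH}{\mathcal{LH}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SC}{\mathcal{S}_{\CC}}
\newcommand{\hMork}{\operatorname{hMor}_{\operatorname{ker}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\id}{id}
\newcommand{\mat}[1]{\bigl[\begin{smallmatrix}#1\end{smallmatrix}\bigr]}
\newcommand{\step}[1]{\textcircled{\scriptsize #1}}

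\begin{document}

\title{The left heart via a retraction of the homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 18E35, 46M18}
\keywords{One-sided exact category, left heart, calculus of fractions, truncation}

\begin{abstract}
Lawson and Wegner (2026) proved that the left heart of a strongly deflation-exact category with kernels arises from a homotopy category of three-term complexes by inverting a saturated multiplicative system. We give a short proof in the same generality. Truncation retracts the homotopy category of all complexes onto these three-term complexes and preserves quasi-isomorphisms. It therefore carries Verdier's calculus of fractions over to them, and it induces the inverse equivalence. Neither a t-structure nor a Serre quotient is needed. We also recover the explicit formulas for kernels, cokernels and fractions.
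\end{abstract}

\maketitle

\section{Introduction}

Most categories of functional analysis fail to be abelian, but they acquire a derived category once a suitable class of short exact sequences has been chosen. One would then like to find an abelian category inside the derived category and to describe it concretely. For quasiabelian categories this is achieved by the left heart of Schneiders \cite{S}. Henrard, Kvamme, van Roosmalen and Wegner \cite{HKRW} extended its construction to strongly deflation-exact categories $(\A,\CC)$ with kernels.

\smallskip

In the latter generality, Lawson and Wegner \cite[Thms 3.2 and 3.4]{LW} recently established an equivalence
\[
\LH(\A,\CC)\cong\hMork(\A)[\SC^{-1}],
\]
where $\hMork(\A)$ is the homotopy category of the complexes $\ker f\to X'\xrightarrow{f}X$. They showed that $\SC$ is a saturated multiplicative system, and they computed kernels and cokernels. Their article contains two proofs of the equivalence. The first obtains the Ore and cancellation conditions from four separate constructions, checks each time that a certain cone is acyclic, and then treats fullness and faithfulness. It also uses the left t-structure and its long exact sequence. The second \cite[Rmk 3.3(i)]{LW} applies to essentially small $\A$. It rests on the theorem from \cite{HKRW} that the left heart is a Serre quotient of the category of finitely presented functors.

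\smallskip

The proof given here consists of two observations on the truncation
\[
LC=\bigl(\ker d^{-1}\to C^{-1}\to\ker d^{0}\bigr)
\]
of a complex $C$.
\begin{itemize}
\item[1.] The functor $L$ preserves quasi-isomorphisms. The reason is that these can be recognized from the complexes of abelian groups $\Hom(T,C)$, and that $L$ commutes with $\Hom(T,-)$.
\item[2.] The functor $L$ is the identity on $\hMork(\A)$. Hence an Ore or cancellation problem in $\hMork(\A)$ is settled by solving it among all complexes and applying $L$ to the solution.
\end{itemize}
The four constructions thus become unnecessary, and $L$ also provides the inverse equivalence. We quote only two textbook results on localization, both of which are used in \cite{LW} as well; see Theorem \ref{LOC}. Everything specific to deflation-exact categories is proved from the axioms. The left t-structure is not an ingredient; the Appendix obtains it as a by-product.

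\smallskip

The tools themselves are known. Weakly effaceable functors go back to Grothendieck and underlie the Gabriel--Quillen embedding, see \cite[Appendix A]{Keller} and \cite{KL}. The condition in Lemma \ref{LOCAL}(ii) is the left Ext-acyclicity of Lawson, Letz and Sauter \cite[Sections 1.2 and 2.1]{LLS}, who trace it to Rump and prove its stability under cones and homotopy retracts for exact categories. The formula for $L$ is that of the cohomology functor $\operatorname{LH}^0$ of \cite{HKRW}, and \cite{LW} already apply it to roofs when proving fullness and faithfulness. Our zigzag argument is the classical one that identifies an abelian category with the heart of its derived category; compare also the deformation retracts of \cite{DHKS}. What we add is the use of $L$ as a retraction, before any t-structure is available, to obtain the whole theorem including the calculus of fractions.

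\smallskip

We make no smallness assumption on $\A$. Localizations are formed in a larger universe if necessary; see Remark \ref{COMMENTS}(i) for local smallness.

\section{Preliminaries}

Throughout, $\A$ is an additive category in which every morphism $f$ has a kernel $k_f\colon\ker f\to\operatorname{dom}f$. We fix these kernels, choosing the identity when the target of $f$ is $0$. Further, $\CC$ is an isomorphism-closed class of kernel-cokernel pairs, whose second members are called \emph{deflations}. We assume that $(\A,\CC)$ is \emph{strongly deflation-exact}, which in the presence of kernels means the following.
\begin{itemize}
\item[\textbf{R0}] All maps $X\to0$ are deflations.
\item[\textbf{R1}] Deflations are closed under composition.
\item[\textbf{R2}] Deflations are stable under pullback along arbitrary maps.
\item[\textbf{R3}] If a composite $pu$ is a deflation, then so is $p$.
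\end{itemize}
Identities are deflations, being pullbacks of $0\to0$.

\smallskip

A class $\mathcal{S}$ of morphisms in a category is a \emph{multiplicative system} if it has the following three properties.
\begin{itemize}
\item[(MS1)] It contains the identities and is closed under composition.
\item[(MS2)] If $\sigma\in\mathcal{S}$ and $\alpha$ have the same target, then $\alpha\tilde\sigma=\sigma\tilde\alpha$ for some $\tilde\sigma\in\mathcal{S}$ and some $\tilde\alpha$. If they have the same source, then $\tilde\sigma\alpha=\tilde\alpha\sigma$ for some $\tilde\sigma\in\mathcal{S}$ and some $\tilde\alpha$.
\item[(MS3)] For parallel $\alpha,\beta$, there is $\sigma\in\mathcal{S}$ with $\alpha\sigma=\beta\sigma$ iff there is $\tilde\sigma\in\mathcal{S}$ with $\tilde\sigma\alpha=\tilde\sigma\beta$.
\end{itemize}
It is \emph{saturated} if it contains every morphism that becomes invertible in the localization at $\mathcal{S}$.

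\begin{thm}\label{LOC}
{\rm(i) (\cite[Chapter II, \S\,2]{Verdier}, \cite[Section 4.6]{Krause})} In a triangulated category, the morphisms whose cone lies in a given thick subcategory form a saturated multiplicative system. The localization inherits a triangulation.

{\rm(ii) (\cite[Chapter I, \S\S\,2--3]{GZ})} The localization of an additive category at a multiplicative system is additive, each of its morphisms is both a left and a right fraction, and the localization functor preserves finite limits and finite colimits.
\end{thm}

Let $\K(\A)$ be the homotopy category of cochain complexes. For a complex $C$ put $Z^nC=\ker d^n$ and factor $d^{n-1}$ as
\[
C^{n-1}\xrightarrow{\;p^n\;}Z^nC\xrightarrow{\;i^n\;}C^n .
\]
We call $C$ \emph{acyclic in degree $n$} if $p^n$ is a deflation. As $i^{n-1}$ is a kernel of $p^n$, this means $(i^{n-1},p^n)\in\CC$, which is the condition of \cite[Dfn 3.5]{LW}. A complex is \emph{acyclic} if it is so in every degree. We write $\N$ for the class of \emph{quasi-isomorphisms}, i.e., of morphisms with acyclic cone.

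\smallskip

We test acyclicity with the functors
\[
h^nC\colon\A^{\mathrm{op}}\to\mathsf{Ab},\qquad T\mapsto \operatorname{H}^n\bigl(\Hom(T,C)\bigr)=\Hom(T,Z^nC)\big/p^n\Hom(T,C^{n-1}).
\]
Kernels, cokernels and exactness of such functors are understood objectwise. A functor $F\colon\A^{\mathrm{op}}\to\mathsf{Ab}$ is \emph{weakly effaceable} if for every $T$ and every $x\in F(T)$ there is a deflation $q\colon T'\to T$ which kills $x$, i.e., $F(q)(x)=0$.

\begin{lem}\label{LOCAL}
{\rm(i)} If $F\to G\to H$ is exact and $F,H$ are weakly effaceable, then so is $G$. In particular, the property passes to subfunctors and quotients.

{\rm(ii)} A complex $C$ is acyclic in degree $n$ iff $h^nC$ is weakly effaceable.

{\rm(iii)} A chain map $\alpha$ is a quasi-isomorphism iff $\ker h^n\alpha$ and $\cok h^n\alpha$ are weakly effaceable for all $n$.
\end{lem}

\begin{proof}
(i) Let $x\in G(T)$ and choose a deflation $q\colon T'\to T$ killing its image in $H(T)$. Then $G(q)(x)$ comes from some $y\in F(T')$, and some deflation $q'$ kills $y$. So $x$ is killed by $qq'$, which is a deflation by \textbf{R1}.

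(ii) If $p^n$ is a deflation, then its pullback along any $z\colon T\to Z^nC$ is a deflation by \textbf{R2}, and it kills the class of $z$. Conversely, a deflation that kills the class of $\id_{Z^nC}$ has the form $p^nu$, so $p^n$ is a deflation by \textbf{R3}.

(iii) Since $\Hom(T,-)$ commutes with cones, the long exact sequence for complexes of abelian groups yields exact sequences
\begin{equation}\label{SES}
0\to\cok h^n\alpha\to h^n\cone(\alpha)\to\ker h^{n+1}\alpha\to0 .
\end{equation}
Now apply (i) and (ii).
\end{proof}

The $h^n$ are additive and homotopy invariant. By the lemma and \eqref{SES}, the acyclic complexes are therefore closed under isomorphisms, direct summands, shifts and cones in $\K(\A)$. That is, they form a thick subcategory, and $\N$ is a saturated multiplicative system by Theorem \ref{LOC}(i).

\begin{dfn}\cite[Sections 2 and 3]{LW}
The \emph{derived category} is $\Der(\A,\CC)=\K(\A)[\N^{-1}]$. Let $\Der^{\leqslant0}$ and $\Der^{\geqslant0}$ be its full subcategories of complexes that are acyclic in all positive and in all negative degrees, respectively. The \emph{left heart} is $\LH(\A,\CC)=\Der^{\leqslant0}\cap\Der^{\geqslant0}$.
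\end{dfn}

\section{The Left Heart}

\begin{dfn}\label{HMOR}\cite[Thm 3.2(i)--(iii)]{LW}
The category $\M=\hMork(\A)$ has an object
\[
X_f=\bigl(\ker f\xrightarrow{k_f}X'\xrightarrow{f}X\bigr)
\]
for each morphism $f$ of $\A$, regarded as a complex in degrees $-2,-1,0$. Its morphisms are the chain maps $\alpha=(\alpha'',\alpha',\alpha)\colon X_f\to Y_g$, modulo those whose component $\alpha\colon X\to Y$ factors through $g$. The cone of such a chain map is
\[
\ker f\xrightarrow{a=\mat{-k_f\\ \alpha''}}X'\oplus\ker g\xrightarrow{b=\mat{-f&0\\ \alpha'&k_g}}X\oplus Y'\xrightarrow{c=[\alpha\;\,g]}Y .
\]
Write $b=k_c\,r$. The class $\SC$ consists of those $\alpha$ for which $(a,r)\in\CC$ and $(k_c,c)\in\CC$.
\end{dfn}

As noted in \cite{LW}, $\M$ is a full subcategory of $\K(\A)$. Indeed, if a chain map is null-homotopic, then its component $\alpha$ factors through $g$. Conversely, $\alpha=g\rho$ gives $g(\alpha'-\rho f)=0$, so that $\alpha'=\rho f+k_g\rho'$ for some $\rho'$. Composing with $k_f$ and cancelling $k_g$ gives $\alpha''=\rho'k_f$. Thus $(\rho',\rho)$ is a null-homotopy.

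Moreover,
\begin{equation}\label{TRACE}
\SC=\M\cap\N .
\end{equation}
To see this, note that $h^nX_f=h^nY_g=0$ for $n\neq0$. By \eqref{SES} we get $h^n\cone(\alpha)=0$ for $n\neq-1,0$. Hence the cone is acyclic iff $r$ and $c$ are deflations. The vanishing for $n=-3,-2$ also says that $a$ is a kernel of $b$, and thus of $r$. This proves \eqref{TRACE}.

\smallskip

For a complex $C$ we now consider the two truncations
\begin{align*}
\tau C&=\bigl(\cdots\to C^{-2}\to C^{-1}\xrightarrow{p^0}Z^0C\bigr),\\
LC&=\bigl(\ker p^0\to C^{-1}\xrightarrow{p^0}Z^0C\bigr)\in\M,
\end{align*}
both ending in degree $0$. They are functorial for chain maps, and there are natural chain maps
\[
C\xleftarrow{\;\iota_C\;}\tau C\xrightarrow{\;\pi_C\;}LC .
\]
Here $\iota_C$ is $i^0$ in degree $0$ and the identity in negative degrees. The map $\pi_C$ is the identity in degrees $-1$ and $0$, and the corestriction of $d^{-2}$ in degree $-2$.

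\begin{lem}\label{RETRACT}
{\rm(i)} The truncations define functors $\tau\colon\K(\A)\to\K(\A)$ and $L\colon\K(\A)\to\M$, and $L$ is the identity on $\M$.

{\rm(ii)} Both functors preserve quasi-isomorphisms.

{\rm(iii)} If $C\in\Der^{\leqslant0}$, then $\iota_C\in\N$. If $C\in\Der^{\geqslant0}$, then $\pi_C\in\N$.
\end{lem}

\begin{proof}
(i) Let $(s^n\colon C^n\to E^{n-1})_n$ be a null-homotopy of $\alpha\colon C\to E$. The $s^n$ with $n<0$, together with $s^0i^0_C$, form a null-homotopy of $\tau\alpha$. In particular $(L\alpha)^0=(\tau\alpha)^0=p_E^0s^0i_C^0$ factors through $p^0_E$, so $L\alpha=0$ in $\M$. For $C=X_f$ we have $Z^0C=X$ and $p^0=f$, which gives the last claim.

(ii) Since $\Hom(T,-)$ preserves kernels, it commutes with $\tau$ and $L$. We can thus compute with complexes of abelian groups and find
\begin{equation}\label{COH}
h^n\tau C\cong\begin{cases}h^nC,&n\leqslant0,\\0,&n>0,\end{cases}
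\qquad\quad
h^nLC\cong\begin{cases}h^0C,&n=0,\\0,&n\neq0,\end{cases}
\end{equation}
with natural isomorphisms induced by $\iota$ and $\pi$. So each of $h^n\tau\alpha$ and $h^nL\alpha$ is isomorphic either to $h^n\alpha$ or to $0\to0$, and Lemma \ref{LOCAL}(iii) applies.

(iii) By \eqref{COH}, $h^n\iota_C$ is invertible for $n\leqslant0$ and is $0\to h^nC$ for $n>0$. Likewise, $h^n\pi_C$ is invertible for $n\geqslant0$ and is $h^nC\to0$ for $n<0$. Now use Lemma \ref{LOCAL}(ii) and (iii).
\end{proof}

We come to the main theorem.

\begin{thm}\label{MAIN}{\rm\cite[Thm 3.2]{LW}}
For every strongly deflation-exact category $(\A,\CC)$ with kernels, $\SC$ is a saturated multiplicative system in $\hMork(\A)$, and the inclusion into $\K(\A)$ induces an equivalence
\[
\psi\colon\hMork(\A)[\SC^{-1}]\xrightarrow{\;\sim\;}\LH(\A,\CC).
\]
A quasi-inverse is induced by $L$.
\end{thm}

\begin{proof}
By Lemma \ref{RETRACT} and \eqref{TRACE}, the functor $L$ fixes $\M$ and maps $\N$ into $\SC$.

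\smallskip

\step{1} Axiom (MS1) is clear from \eqref{TRACE}. Given morphisms of $\M$ as in (MS2) or (MS3), solve the required equation in $\K(\A)$, where $\N$ is a multiplicative system, and apply $L$. Explicitly, for $\alpha,\beta,\sigma$ in $\M$ and $\nu\in\N$ we have $L\nu\in\SC$ and
\begin{align*}
\alpha\nu=\sigma\mu\;&\Longrightarrow\;\alpha(L\nu)=\sigma(L\mu), &
\alpha\nu=\beta\nu\;&\Longrightarrow\;\alpha(L\nu)=\beta(L\nu),\\
\nu\alpha=\mu\sigma\;&\Longrightarrow\;(L\nu)\alpha=(L\mu)\sigma, &
\nu\alpha=\nu\beta\;&\Longrightarrow\;(L\nu)\alpha=(L\nu)\beta .
\end{align*}

\step{2} The inclusion and $L$ induce functors
\[
\M[\SC^{-1}]\xrightarrow{\;\psi\;}\Der(\A,\CC)\xrightarrow{\;L\;}\M[\SC^{-1}]
\]
whose composite is the identity. Since $h^nX_f=0$ for $n\neq0$, the functor $\psi$ takes values in $\LH(\A,\CC)$. By Lemma \ref{RETRACT}(ii), $\tau$ also descends to $\Der(\A,\CC)$. The transformations $\iota\colon\tau\to\id$ and $\pi\colon\tau\to\psi L$ remain natural there, because every morphism of $\Der(\A,\CC)$ is composed of morphisms of $\K(\A)$ and inverses of such. On $\LH(\A,\CC)$ both are invertible by Lemma \ref{RETRACT}(iii). Hence $\pi\iota^{-1}\colon\id\to\psi L$ is an isomorphism on $\LH(\A,\CC)$, and $\psi$ is an equivalence.

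\smallskip

\step{3} If a morphism of $\M$ becomes invertible in $\M[\SC^{-1}]$, then via $\psi$ it becomes invertible in $\Der(\A,\CC)$. As $\N$ is saturated, it lies in $\M\cap\N=\SC$.
\end{proof}

\begin{rmk}\label{COMMENTS}
(i) The functors $\tau$ and $L$ preserve boundedness, so the proof works unchanged with bounded complexes. Thus $\M[\SC^{-1}]$ also embeds fully faithfully into $\Der^{\mathsf b}(\A,\CC)$. In particular, it is locally small whenever the latter is, which is the standing assumption of \cite[Rmk 2.4]{LW}.

(ii) Passing to the opposite category gives the corresponding description of the right heart of a strongly inflation-exact category with cokernels.
\end{rmk}

\section{Kernels, Cokernels and Fractions}

It remains to recover the explicit formulas of \cite{LW}. Those for kernels and cokernels are valid already in $\M$, where they are essentially Freyd's formulas for finitely presented functors \cite{Freyd}; see also \cite[Section 2.1]{HKRW}. We use the following restatement of Definition \ref{HMOR}. A map $\alpha\colon X\to Y$ determines a morphism $X_f\to Y_g$ iff $\alpha f$ factors through $g$, and this morphism is zero iff $\alpha$ itself factors through $g$.

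\begin{thm}\label{KERCOK}{\rm\cite[Thm 3.4]{LW}}
Let $\alpha\colon X_f\to Y_g$ be a morphism of $\M$. The following statements hold both in $\M$ and in $\LH(\A,\CC)$.

{\rm(i)} Let $\mat{\gamma\\ \eta}\colon U\to X\oplus Y'$ be the kernel of $[\alpha\;\,{-g}]$, and define $s\colon X'\oplus\ker g\to U$ by $\gamma s=[f\;\,0]$ and $\eta s=[\alpha'\;\,k_g]$. Then $\gamma\colon U_s\to X_f$, with $\gamma'=[1\;\,0]$, is a kernel of $\alpha$.

{\rm(ii)} Let $c=[\alpha\;\,g]\colon X\oplus Y'\to Y$. Then $\delta\colon Y_g\to Y_c$, with $\delta=\id_Y$ and $\delta'=\mat{0\\1}$, is a cokernel of $\alpha$.

{\rm(iii)} Put $X_0=(0\to0\to X)$. For $f\colon X\to Y$ in $\A$, the morphism $f\colon X_0\to Y_0$ has kernel $k_f\colon(\ker f)_0\to X_0$ and cokernel $\id_Y\colon Y_0\to Y_f$.
\end{thm}

\begin{proof}
By Theorems \ref{LOC}(ii) and \ref{MAIN} it suffices to argue in $\M$.

(i) We first show that a map $u\colon T\to U$ factors through $s$ whenever $\gamma u$ factors through $f$. If $\gamma u=f\rho$, then $g(\eta u-\alpha'\rho)=\alpha\gamma u-\alpha f\rho=0$. Hence $\eta u=\alpha'\rho+k_g\rho'$ for some $\rho'$, and $u=s\mat{\rho\\ \rho'}$.

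It follows that $\gamma$ is monic in $\M$. Moreover $\alpha\gamma=g\eta$ is zero in $\M$. Let $\beta\colon W_e\to X_f$ satisfy $\alpha\beta=0$ in $\M$, say $\alpha\beta=g\rho$. Then $\mat{\beta\\ \rho}$ induces $u\colon W\to U$ with $\gamma u=\beta$. Since $\gamma ue=f\beta'$, the map $ue$ factors through $s$. Thus $u$ determines a morphism $W_e\to U_s$ lifting $\beta$.

(ii) The morphism $\delta$ is epic, as its component in degree $0$ is the identity. We have $\delta\alpha=0$, as $\alpha$ factors through $c$. If $\beta\colon Y_g\to W_e$ satisfies $\beta\alpha=0$ in $\M$, then $\beta\alpha$ and $\beta g$ both factor through $e$. Hence so does $\beta c$, and $\beta$ determines the required morphism $Y_c\to W_e$.

(iii) Take $X'=Y'=0$ in (i) and (ii).
\end{proof}

These two formulas also suffice for computing with fractions.

\begin{cor}\label{FRAC}
Let $\sigma\in\SC$, and form all kernels and cokernels in $\M$ as in Theorem \ref{KERCOK}.

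{\rm(i)} If $\alpha$ and $\sigma$ have the same target, then the kernel $\mat{\tilde\sigma\\ \tilde\alpha}$ of $[\alpha\;\,{-\sigma}]$ satisfies $\alpha\tilde\sigma=\sigma\tilde\alpha$ and $\tilde\sigma\in\SC$.

{\rm(ii)} If they have the same source, then the cokernel $[\tilde\alpha\;\,\tilde\sigma]$ of $\mat{\sigma\\-\alpha}$ satisfies $\tilde\sigma\alpha=\tilde\alpha\sigma$ and $\tilde\sigma\in\SC$.

{\rm(iii)} If $\alpha\sigma=\beta\sigma$ or $\sigma\alpha=\sigma\beta$, then the kernel and the cokernel of $\alpha-\beta$ lie in $\SC$.
\end{cor}

\begin{proof}
By Theorem \ref{LOC}(ii), in $\M[\SC^{-1}]$ the morphisms in question become a pullback or pushout of an isomorphism, or a kernel or cokernel of a zero morphism. So they become invertible, and $\SC$ is saturated.
\end{proof}

\begin{rmk}
Written out, (i), (ii) and the cokernel in (iii) are the objects constructed in the first three steps of the proof of \cite[Thm 3.2]{LW}. The kernel in (iii) replaces the construction of the fourth step, and it does not depend on $\sigma$.
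\end{rmk}

\appendix

\section{The Left T-Structure}

The following result was not used above. We include it because it explains the name of $\LH(\A,\CC)$ and follows quickly from our two lemmas.

\begin{prop}{\rm(\cite[Prop 3.5]{HKRW}, \cite[Appendix A]{LW})}
The pair $(\Der^{\leqslant0},\Der^{\geqslant0})$ is a t-structure on $\Der(\A,\CC)$.
\end{prop}

\begin{proof}
By Lemma \ref{LOCAL}, the source and target of a quasi-isomorphism are acyclic in the same degrees. As $\N$ is saturated, every isomorphism of $\Der(\A,\CC)$ is a fraction of two quasi-isomorphisms. So both subcategories are closed under isomorphisms. Clearly $\Sigma\Der^{\leqslant0}\subseteq\Der^{\leqslant0}$ and $\Der^{\geqslant1}:=\Sigma^{-1}\Der^{\geqslant0}\subseteq\Der^{\geqslant0}$, where $\Sigma$ is the shift.

Let $\varphi\colon C\to E$ be a morphism with $C\in\Der^{\leqslant0}$ and $E\in\Der^{\geqslant1}$. By \eqref{COH} the complex $\tau E$ is acyclic, so $\varphi\iota_C=\iota_E\tau(\varphi)=0$. Since $\iota_C$ is invertible, $\varphi=0$.

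Finally, for any $C$ consider the triangle $\tau C\to C\to\cone(\iota_C)\to\Sigma\tau C$. By \eqref{COH} we have $\tau C\in\Der^{\leqslant0}$, and $h^n\iota_C$ is injective for all $n$ and surjective for $n\leqslant0$. Hence \eqref{SES} gives $h^n\cone(\iota_C)=0$ for $n\leqslant0$, and therefore $\cone(\iota_C)\in\Der^{\geqslant1}$.
\end{proof}

\end{document}
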